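# The exact power–bandwidth tradeoff of dense relay networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oyman and Paulraj computed the power–bandwidth tradeoff of three linear schemes in a fading network with $K$ multi-antenna relays. We determine the optimal tradeoff over all codes and all relay operations as $K\to\infty$, including the constant. The result holds for any fixed number of antennas per relay and for $o(\sqrt K)$ data streams. The main step is a converse stronger than the cut-set bound: given a very noisy copy of the codeword, the combined action of arbitrary relays is nearly affine, uniformly in the block length. The same converse gives the asymptotic capacity of the Gaussian diamond network in its low-SNR product regime, and the exact energy saving from global channel knowledge.

## 1. Model and results

Logarithms are natural. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms.

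### 1.1 Model

We use the network of [1]. There are $L$ source–destination pairs with $M$ antennas per terminal, and $K$ relays with $N$ antennas each. The number $N$ is fixed, while $D=LM$ may depend on $K$. Each hop is used $n$ times. Stacking the sources and the destinations,

$$
Y_k[t]=H_k[t]X[t]+Z_k[t]\in\mathbb C^N,\qquad
V[t]=\sum_{k=1}^K G_k[t]T_k[t]+Z[t]\in\mathbb C^D .
$$

All noise and fading entries are independent, also over time. Noise entries are $\mathcal{CN}(0,1)$. The entries of $H_k[t]$ and $G_k[t]$ belonging to pair $l$ are $\mathcal{CN}(0,\alpha_{kl})$ and $\mathcal{CN}(0,\beta_{kl})$. The path gains lie in a fixed interval $(0,c_0]$ and satisfy

$$
\max_{l,l'}\Big|\frac1K\sum_k\alpha_{kl}\beta_{kl'}-\mu\Big|\to0\qquad\text{for some }\mu>0. \tag{1}
$$

For the bounded i.i.d. gains of [1] and $L\le K$, condition (1) holds almost surely with $\mu=\mathbb E\alpha\,\mathbb E\beta$, by Hoeffding's inequality and Borel–Cantelli. Put

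$$\gamma=N\sqrt\mu .$$

As in [1], sources do not know the fading, each relay knows its own, and destinations know all of it. Relay $k$ may send any measurable function of its whole received block and its own fading sequences.

The expected total energy of sources and relays is at most $2ns$, and may be divided freely among them. Thus $s$ is the network SNR of [1]. Let $C_K(s)$ be the sum capacity in nats per channel use, counting all $2n$ uses. The least energy per bit at spectral efficiency $\mathsf C$ bits/s/Hz is

$$
\frac{E_b}{N_0}(\mathsf C)=\frac{\inf\{s:C_K(s)\ge \mathsf C\log2\}}{\mathsf C}.
$$

### 1.2 Previous results

Theorem 2 of Oyman and Paulraj [1] gives, for their linear schemes at low SNR,

$$
\frac{E_b}{N_0}\sim\frac{D^{3/2}\sqrt{2^{2\mathsf C/D}-1}}{\Theta_1\,\mathsf C\sqrt K}. \tag{2}
$$

Their constant $\Theta_1$ is less than $\gamma$ by Jensen's inequality. Their lower bound has order $K^{-1}$, and they state that bursty signalling attains that order when $N\ge D$.

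Dana and Hassibi [2] obtained order $K^{-1/2}$ for a specific protocol with up to $\sqrt K$ pairs. At fixed SNR and fixed $D$, Bölcskei, Nabar, Oyman and Paulraj [3] established the capacity scaling $\frac D2\log K+O(1)$.

The strongest converse I know for many relays at low SNR is that of Niesen and Diggavi [4], for the unfaded single-user *diamond network*. Using all cuts, they show that Schein's bursty amplify-and-forward [5] is within 1.8 bits and a factor 14 of capacity for symmetric gains. For arbitrary gains the factor is $O(\log^4K)$. Their result identifies the order $K^{-1/2}$ in the symmetric network, but not the constant.

Linear relaying is not optimal in general: Parvaresh and Etkin [6] beat bursty amplify-and-forward at low SNR for some gains. The improvements of the cut-set bound in [7, 8, 9] treat one or two relays and do not determine the limits studied here.

### 1.3 New results

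Let $x_*\approx1.9803$ be the maximizer of $\log(1+x^2)/x$, and let $\theta\approx0.8047$ be the maximum. The least concave majorant of $\log(1+x^2)$ on $[0,\infty)$ is

$$
\varphi(x)=\begin{cases}\theta x,&x\le x_*,\\ \log(1+x^2),&x\ge x_*.\end{cases}
$$

It is strictly increasing and satisfies $\varphi(x)\le x$ and $x\varphi'(x)\le2\min(x,1)$.

**Theorem 1 (exact tradeoff).** *Suppose $D=o(\sqrt K)$, $s\to0$ and $\log(1/s)=o(\sqrt K)$. Put $x=\gamma\sqrt K\,s/D$. Then*

$$
C_K(s)=\frac D2\Big[\varphi(x)+o\big(\min(x,1)\big)\Big]. \tag{3}
$$

*In particular, if $\mathsf C/D>0$ is fixed and $\mathsf C^*=\frac D2\log_2(1+x_*^2)\approx1.15D$, then*

$$
\lim_{K\to\infty}\gamma\sqrt K\,\frac{E_b}{N_0}(\mathsf C)=
\begin{cases}
\dfrac{2\log2}{\theta}\approx1.7227,&\mathsf C\le\mathsf C^*,\\[2mm]
\dfrac D{\mathsf C}\sqrt{2^{2\mathsf C/D}-1},&\mathsf C\ge\mathsf C^*.
\end{cases} \tag{4}
$$

*The converse holds even if all sources cooperate and all destinations cooperate. Achievability needs no cooperation, no fading knowledge at the destinations, and no condition such as $N\ge D$.*

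The energy in (4) is smaller than (2) by the factor $\sqrt D\,\gamma/\Theta_1>1$ when $\mathsf C\ge\mathsf C^*$, and by an unbounded factor as $\mathsf C\to0$. The main new point is that no scheme does better.

Theorem 1 also corrects the $K^{-1}$ claim of [1]: that scaling is unattainable at every fixed spectral efficiency. Equations (9) and (27) of [1] assume high SNR at the relays, which forces their exponential factor to be much larger than $K$. Their $K^{-1}$ therefore describes only a high-SNR intercept.

Next consider the real diamond network

$$Y_k=\sqrt{g_k}\,X+Z_k,\qquad V=\sum_k\sqrt{h_k}\,X_k+Z,$$

with positive gains, unit noise variances and unit average power at every node. Let $C_\diamond$ be its capacity in nats.

**Theorem 2 (diamond network).** *Put*

$$x=\sum_k\sqrt{g_kh_k},\qquad \varepsilon=\max_k\max\Big(\frac{g_k}{x},\sqrt{\frac{h_k}{g_k}}\Big),\qquad \nu=\max_kg_k+\sum_kh_k .$$

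*If $\varepsilon\le1/8$, then*

$$
-\nu\le2C_\diamond-\varphi(x)\le7\varepsilon^{1/12}\min(x,1).
$$

*Hence, whenever $\varepsilon,\nu\to0$, bursty amplify-and-forward achieves capacity within an additive $o(1)$ and a factor $1+o(1)$.*

For symmetric gains these conditions read $h\ll g\ll K^2h$ and $\max(g,Kh)\ll1$. This is the interior of the regime in which [4] found that capacity depends on the product $gh$. Section 3 shows that the cut-set bound cannot prove Theorem 2.

**Theorem 3 (global channel knowledge).** *Let $D$ be fixed and let all path gains equal 1, so that $\gamma=N$. If every node knows all the fading, then (4) holds with $\gamma$ replaced by $\sqrt{N(N+D)}$.*

Global knowledge thus reduces the limiting energy by exactly the factor $\sqrt{1+D/N}$, at every spectral efficiency.

## 2. A converse for arbitrary relays

In this section all vectors are real and represent whole blocks.

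Let $X\in\mathbb R^d$ take finitely many values. Relay $k$ has a state $\Omega_k$, which determines matrices $H_k\in\mathbb R^{m\times d}$ and $G_k\in\mathbb R^{d\times m}$. Let $Z_k$ and $Z$ be standard Gaussian vectors. Assume that $X$, the $\Omega_k$, the $Z_k$ and $Z$ are mutually independent. For arbitrary measurable $f_k$, set

$$
T_k=f_k(H_kX+Z_k,\Omega_k),\qquad U=\sum_kG_kT_k,\qquad V=U+Z .
$$

Write $\Omega=(\Omega_k)_k$, and suppose $Q=\sum_k\mathbb E|T_k|^2<\infty$. Assume that for some $\Gamma>0$ and $0<\varepsilon\le1/8$:

- **(A1)** $\|H_k\|^2\le\varepsilon\Gamma$ and $\|G_k\|^2\le\varepsilon\Gamma$ almost surely, for every $k$.
- **(A2)** $\sum_k\mathbb E\|G_k^\top BH_k^\top\|_F^2\le\Gamma^2\|B\|_F^2$ for every $B\in\mathbb R^{d\times d}$.

**Theorem 4.** *With $x=\Gamma(\mathbb E|X|^2+Q)/(2d)$,*

$$
\frac2d\,I(X;V\mid\Omega)\le\varphi(x)+7\varepsilon^{1/12}\min(x,1). \tag{5}
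$$

We give the receiver $S=X+\sigma W$, where $W$ is an independent standard Gaussian vector. This side information plays the role of the intermediate cuts in [4]. The additional ingredient is the following lemma.

**Lemma 5 (linearization).** *If $\rho=\sigma^2\varepsilon\Gamma\le1/4$, there are functions $\Phi,\Psi:\mathbb R^d\to\mathbb R^d$ and $A:\mathbb R^d\to\mathbb R^{d\times d}$ such that*

$$\mathbb E\|A(S)\|_F^2\le\Gamma^2Q, \tag{6}$$

$$\mathbb E|U-\Psi(S)-A(S)X|^2\le(\varepsilon\Gamma+\rho\sigma^2\Gamma^2)Q, \tag{7}$$

$$\mathbb E|U-\Phi(S)|^2\le(\varepsilon\Gamma+\sigma^2\Gamma^2)Q. \tag{8}$$

The proof uses the damping of higher-order terms under conditioning, as in Hoeffding's analysis of U-statistics [10]. We need these standard facts about Hermite expansions [11]. Define the tensors $\mathrm{He}_j$ by

$$e^{\langle a,w\rangle-|a|^2/2}=\sum_j\langle a^{\otimes j},\mathrm{He}_j(w)\rangle/j!.$$

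Every vector-valued $u$ in Gaussian $L^2$ has an orthogonal expansion $u=\sum_{j\ge0}u_j$. Its degree-$j$ part has the form $u_j=B\cdot\mathrm{He}_j/\sqrt{j!}$, where $B$ is symmetric in its last $j$ indices and $\|u_j\|_2=|B|$. If $u$ is smooth and $\sum j^2\|u_j\|_2^2<\infty$, then

$$
\mathbb E\|\nabla u(W)\|_F^2=\sum_jj\|u_j\|_2^2,\qquad (\nabla u)w-\Delta u=\sum_jju_j . \tag{9}
$$

Here $\nabla u$ is the Jacobian and $\Delta$ is the componentwise Laplacian.

**Proof of Lemma 5.**

*Step 1: the functions.* Let $J_k=(I-\sigma^2H_kH_k^\top)^{1/2}$, so that $\frac34I\preceq J_k^2\preceq I$. Define

$$
\Phi(y)=\sum_k\mathbb E\big[G_kf_k(H_ky+J_kZ_k,\Omega_k)\big].
$$

Fix a value $v$ of $X$ with positive probability, and put $Q(v)=\sum_k\mathbb E[|T_k|^2\mid X=v]<\infty$.

Consider the density ratio of $\mathcal N(H_ky,J_k^2)$ to $\mathcal N(H_kv,I)$ at the point $H_kv+z$. For $y$ in a compact set, this ratio and each of its $y$-derivatives are bounded by $ce^{c|z|}$ for some $c$, uniformly in $\Omega_k$. By Cauchy–Schwarz and dominated convergence, $\Phi$ is finite and smooth. Set

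$$
A(y)=\nabla\Phi(y),\qquad \Psi(y)=\Phi(y)+\sigma^2\Delta\Phi(y)-A(y)y .
$$

None of these functions depends on $v$.

*Step 2: decay of the Hermite coefficients.* Put $u(w)=\Phi(v+\sigma w)$. For this step only, introduce

$$
\tilde Z_k=\sigma H_kW+J_kZ_k,\qquad \tilde T_k=f_k(H_kv+\tilde Z_k,\Omega_k).
$$

Given $\Omega_k$, the vector $\tilde Z_k$ is standard Gaussian. Also $u(W)=\sum_k\mathbb E[G_k\tilde T_k\mid W]$. Hence $u\in L^2$ and $u_0=\mathbb E[U\mid X=v]$.

Given $\Omega_k$, expand $\tilde T_k=\sum_j\tilde T_{k,j}$ in Hermite polynomials of $\tilde Z_k$. Put $Q_j=\sum_k\mathbb E|\tilde T_{k,j}|^2$, so that $\sum_jQ_j=Q(v)$. We claim that

$$
\|u_j\|_2^2\le\sigma^2\Gamma^2\rho^{\,j-1}Q_j\qquad(j\ge1). \tag{10}
$$

Given $(\tilde Z_k,\Omega_k)$, the law of $W$ is $\mathcal N(\sigma H_k^\top\tilde Z_k,\ I-\sigma^2H_k^\top H_k)$. The generating function therefore gives

$$
\mathbb E[\mathrm{He}_j(W)\mid\tilde Z_k,\Omega_k]=(\sigma H_k^\top)^{\otimes j}\mathrm{He}_j(\tilde Z_k).
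$$

Take any $\mathbb R^d$-valued $q=B\cdot\mathrm{He}_j/\sqrt{j!}$ of degree $j$ with $|B|=1$. Let

$$q_k=G_k^\top\mathbb E[q(W)\mid\tilde Z_k,\Omega_k].$$

Given $\Omega_k$, this is a pure degree-$j$ function of $\tilde Z_k$, with coefficient tensor $\sigma^j(G_k^\top\otimes H_k^{\otimes j})B$. Bound the last $j-1$ factors $H_k$ by (A1). Then apply (A2) to each $d\times d$ slice of $B$ obtained by fixing its last $j-1$ indices. This gives

$$
\sum_k\mathbb E|q_k|^2\le\sigma^{2j}(\varepsilon\Gamma)^{j-1}\Gamma^2=\sigma^2\Gamma^2\rho^{\,j-1}.
$$

By orthogonality and Cauchy–Schwarz,

$$
\mathbb E\langle u(W),q(W)\rangle=\sum_k\mathbb E\langle\tilde T_k,q_k\rangle=\sum_k\mathbb E\langle\tilde T_{k,j},q_k\rangle\le\big(Q_j\sigma^2\Gamma^2\rho^{\,j-1}\big)^{1/2}.
$$

Taking the supremum over $q$ proves (10).

*Step 3: conclusion.* By (10), the identities (9) apply to $u$. Since $j\rho^{j-1}\le1$ for $j\ge1$,

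$$
\mathbb E\|A(v+\sigma W)\|_F^2=\sigma^{-2}\sum_jj\|u_j\|_2^2\le\Gamma^2Q(v).
$$

Averaging over $v$ proves (6).

With $y=v+\sigma w$, the second identity in (9) gives

$$
\Psi(y)+A(y)v=u+\Delta u-(\nabla u)w=u_0-\sum_{j\ge2}(j-1)u_j .
$$

The degree-one term has cancelled. Since $(j-1)^2\rho^{j-2}\le1$ for $j\ge2$, the last sum has squared $L^2$ norm at most $\rho\sigma^2\Gamma^2Q(v)$. Similarly, $\|u-u_0\|_2^2\le\sigma^2\Gamma^2Q(v)$.

Finally, the vectors $G_kT_k$ are independent given $X$, so

$$\mathbb E\big|U-\mathbb E[U\mid X]\big|^2\le\sum_k\mathbb E|G_kT_k|^2\le\varepsilon\Gamma Q.$$

This fluctuation is orthogonal to every square-integrable function of $(X,W)$. Adding it to the two preceding errors, averaged over $v$, proves (7) and (8). ∎

**Proof of Theorem 4.** Put $a=\Gamma\mathbb E|X|^2/d$ and $b=\Gamma Q/d$, so that $a+b=2x$. Take $\sigma^2=\kappa/\Gamma$, where $\kappa>0$ and $\rho=\varepsilon\kappa\le1/4$.

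The chain rule gives $I(X;V\mid\Omega)\le I(X;S)+h(V\mid S)-h(Z)$. Gaussians maximize entropy for a given covariance, so

$$
\frac2dI(X;V\mid\Omega)\le\log\Big(1+\frac a\kappa\Big)+\frac1d\,\mathbb E\log\det\big(I+\operatorname{Cov}(U\mid S)\big). \tag{11}
$$

*First bound.* Let $\Sigma=\operatorname{Cov}(X\mid S)$ and $A=A(S)$. Let $\lambda_1,\dots,\lambda_d$ be the singular values of $A\Sigma^{1/2}$. The nuclear norm of a product is at most the product of the Frobenius norms. By (6),

$$
\mathbb E\sum_i\lambda_i\le\big(\mathbb E\|A\|_F^2\;\mathbb E\operatorname{tr}\Sigma\big)^{1/2}\le d\sqrt{ab}\le dx .
$$

Jensen's inequality now gives

$$
\frac1d\mathbb E\log\det(I+A\Sigma A^\top)\le\frac1d\mathbb E\sum_i\varphi(\lambda_i)\le\varphi(x). \tag{12}
$$

Let $R=U-\Psi(S)-AX$. By (7), $\mathbb E|R|^2\le\varepsilon(1+\kappa^2)bd$. For every $\eta>0$,

$$
\operatorname{Cov}(U\mid S)\preceq(1+\eta)A\Sigma A^\top+(1+\eta^{-1})\,\mathbb E[RR^\top\mid S].
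$$

For positive semidefinite $P$ and $P'$,

$$\log\det\big(I+(1+\eta)P+P'\big)\le(1+\eta)\log\det(I+P)+\operatorname{tr}P'.$$

By (12), the right side of (11) is therefore at most

$$
a/\kappa+(1+\eta)\varphi(x)+(1+\eta^{-1})\,\varepsilon(1+\kappa^2)\,b .
$$

Choose $\kappa=\varepsilon^{-1/3}$ and $\eta=2\varepsilon^{1/6}$. Then $\rho=\varepsilon^{2/3}\le1/4$ and $\varepsilon(1+\kappa^2)\le2\varepsilon^{1/3}$. Using $a+b=2x$ and $\varphi(x)\le x$, we get

$$
\frac2dI(X;V\mid\Omega)\le\varphi(x)+(4\varepsilon^{1/6}+4\varepsilon^{1/3})x\le\varphi(x)+7\varepsilon^{1/6}x . \tag{13}
$$

*Second bound.* Choose $\kappa=1$. By (8), $\mathbb E\operatorname{tr}\operatorname{Cov}(U\mid S)\le(1+\varepsilon)bd$. So the right side of (11) is at most

$$
\log(1+a)+\log\big(1+(1+\varepsilon)b\big)\le2\log(1+x)+\varepsilon\le\varphi(x)+\frac2x+\varepsilon . \tag{14}
$$

For $x\le1$, (13) implies (5). For $x\ge1$, the smaller of the error terms in (13) and (14) is at most $\sqrt{14}\,\varepsilon^{1/12}+\varepsilon\le7\varepsilon^{1/12}$. ∎

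## 3. The diamond network

**Proof of Theorem 2.** Given a code of length $n$, put $d=n$ and $w_k^2=\sqrt{g_kh_k}/x$, so that $\sum_kw_k^2=1$. Set

$$
T_k=w_kX_k,\qquad H_k=\sqrt{g_k}\,I,\qquad G_k=\frac{\sqrt{h_k}}{w_k}\,I .
$$

Since $\sum_kg_kh_k/w_k^2=x^2$, (A2) holds with $\Gamma=x$. Condition (A1) holds because $g_k\le\varepsilon x$ and $h_k/w_k^2=x\sqrt{h_k/g_k}\le\varepsilon x$. Also $\mathbb E|X|^2+Q\le2n$. Theorem 4 and Fano's inequality give the upper bound.

For the lower bound, use amplify-and-forward during a fraction $\delta=\min(1,x/x_*)$ of the time, with power $1/\delta$ at each node. Relay $k$ then has power gain $1/(\delta+g_k)$. The received SNR is at least

$$
\frac{(x/\delta)^2}{(1+\max_kg_k/\delta)(1+\sum_kh_k/\delta)}\ge(x/\delta)^2e^{-\nu/\delta}.
$$

Hence $2C_\diamond\ge\delta\log(1+x^2/\delta^2)-\nu=\varphi(x)-\nu$.

Finally, $\nu\le2\varepsilon x$, so both errors are $o(\min(x,1))$ when $\varepsilon,\nu\to0$. Since $\varphi(x)\ge\theta\min(x,1)$, the last assertion follows. ∎

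**The cut-set bound is not tight here.** Fix $x>0$ and take $g_k=g=xK^{-1/2}$ and $h_k=h=xK^{-3/2}$. Theorem 2 gives $C_\diamond\to\varphi(x)/2$.

In the cut-set bound, choose Gaussian inputs, with the source independent of the relays and with pairwise relay correlation $r=K^{-1/4}$. A cut with $j$ relays on the destination side has value at least

$$
\tfrac12\log(1+jg)+\tfrac12\log\Big(1+\frac{h(K-j)^2(1-r)}{j+1/r}\Big).
$$

For $j>K^{3/4}$ the first term diverges. For $j\le K^{3/4}$, put $y=(j+1/r)g$. Uniformly in $j$, the expression equals

$$\tfrac12\log\big[(1+y)(1+x^2/y)\big]-o(1)\ge\log(1+x)-o(1).$$

Since $\log(1+x)>\varphi(x)/2$, the cut-set bound stays strictly above capacity. The ratio of these two quantities tends to $2/\theta\approx2.49$ as $x\to0$.

## 4. Proof of Theorem 1

Implied constants depend only on $N$, $c_0$ and $\mu$.

### 4.1 Converse

Rayleigh fading is unbounded, so we first remove exceptional slots.

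*Removing slots.* Let $\Omega$ denote all the fading. Let $\mathcal B_1$ and $\mathcal B_2$ be sets of "bad" slots in the two hops, determined by $\Omega$. Let $Y_{\mathcal B}$ consist of all relay observations in $\mathcal B_1$, and let $V'$ be the destination outputs outside $\mathcal B_2$. Put

$$\Lambda_1[t]=\sum_k\|H_k[t]\|_F^2,\qquad \Lambda_2[t]=\sum_k\|G_k[t]\|_F^2.$$

We claim that

$$
I(X;V\mid\Omega)\le I(X;V'\mid Y_{\mathcal B},\Omega)+2ns+D\sum_{i=1}^2\mathbb E\sum_{t\in\mathcal B_i}\log(1+\Lambda_i[t]). \tag{15}
$$

In either hop, the stacked channel matrix of one slot has rank at most $D$. Suppose that, given $\Omega$, the input in that slot has expected energy $q$. The entropy of the output then exceeds that of the noise by at most

$$D\log(1+\Lambda_iq/D)\le D\log(1+\Lambda_i)+q.$$

Apply the chain rule to $I(X;Y_{\mathcal B},V',V_{\mathcal B_2}\mid\Omega)$, and use this estimate on the first and third terms. The energies $q$ have total expectation at most $2ns$, which proves (15). The argument remains valid if the encoders know $\Omega$.

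*Choosing the bad slots.* Let $\bar H_k[t]$ and $\bar G_k[t]$ be the fading matrices normalized to have unit-variance entries. Put

$$
\tau=2ND+2\log(K^4/s^2)=o(\sqrt K).
$$

Call a slot bad if, in that slot, some relay's normalized matrix has squared Frobenius norm greater than $\tau$. Since $\mathbb E\exp(\|\bar H_k[t]\|_F^2/2)=2^{ND}$, a slot is bad with probability at most $s^2/K^3$. Using $\log(1+\Lambda)\le\sqrt\Lambda$ and Cauchy–Schwarz,

$$
D\,\mathbb E\big[\mathbf 1_{\rm bad}\log(1+\Lambda_i)\big]\le D\big(s^2K^{-3}\cdot c_0KND\big)^{1/2}=O(s).
$$

The last two terms of (15) are therefore $O(ns)$.

*Applying Theorem 4.* Let $\Xi$ consist of $\mathcal B_1$, $\mathcal B_2$, the fading in the bad slots, and $Y_{\mathcal B}$. Condition on $\Xi$.

The event that a slot is good is a product event over the relays. Hence $X$, the remaining fading matrices and the remaining noises are still mutually independent. Each remaining normalized matrix has its Gaussian law conditioned on squared norm at most $\tau$.

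Let $\Omega_k$ be relay $k$'s remaining fading. With $\Xi$ fixed, that relay's output is a function of $\Omega_k$ and its good-slot observations. Fill the removed slots with zero channel matrices and fresh noise, which the relays ignore.

Multiply all signals by $\sqrt2$ and separate real and imaginary parts. We are now in the setting of Section 2, with block-diagonal $H_k,G_k$ and $d=2Dn$. The total energy, averaged over $\Xi$, is at most $4ns$.

By unitary invariance, the conditional means of $\bar H_k[t]^*\bar H_k[t]$ and $\bar G_k[t]\bar G_k[t]^*$ in a good slot are multiples of the identity. Truncation lowers their traces, so both are at most $NI$. Let $l(i)$ be the pair to which coordinate $i$ belongs. Independence of the two hops gives

$$
\sum_k\mathbb E\|G_k^\top BH_k^\top\|_F^2
=\sum_k\operatorname{tr}\big(B^\top\,\mathbb E[G_kG_k^\top]\,B\,\mathbb E[H_k^\top H_k]\big)
\le N^2\sum_{i,j}B_{ij}^2\sum_k\beta_{k,l(i)}\alpha_{k,l(j)} .
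$$

By (1), condition (A2) holds with $\Gamma=(1+o(1))\gamma\sqrt K$. Condition (A1) holds with $\varepsilon=c_0\tau/\Gamma\to0$. Neither constant depends on $\Xi$, on $n$ or on the code.

The right side of (5) is concave and increasing in the energy, so we may average it over $\Xi$. Fano's inequality and (15) then give

$$
C_K(s)\le\frac D2\Big[\varphi(x')+7\varepsilon^{1/12}\min(x',1)\Big]+O(s),\qquad x'=\frac{\Gamma s}{D}=(1+o(1))x .
$$

The bound on $x\varphi'(x)$ shows that $\varphi(x')-\varphi(x)=o(\min(x,1))$. Also $s=o(D\min(x,1))$, because $s\to0$ and $s=Dx/(\gamma\sqrt K)$. This proves the upper bound in (3). Nothing in the argument required separate encoding or separate decoding.

### 4.2 Achievability

We use matched filtering, as in [1, 2, 3], but without normalizing for each fading realization. Each of the $D$ streams uses an independent $\mathcal{CN}(0,p)$ codebook with $p=s/D$. Suppressing $t$, relay $k$ sends

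$$
T_k=\lambda\,G_k^*H_k^*Y_k, \tag{16}
$$

where $\lambda>0$ is a common constant.

The means of $H_k^*H_k$ and $G_kG_k^*$ are diagonal, with entries $N\alpha_{kl}$ and $N\beta_{kl}$. Direct calculation gives

$$
\mathbb E(\bar H_k^*\bar H_k)^2=\big(N(N+1)+(D-1)N\big)I=N(N+D)I. \tag{17}
$$

Hence $\mathbb E(H_k^*H_k)^2$ and $\mathbb E(G_kG_k^*)^2$ have operator norm $O(D)$. The total relay power is

$$
\lambda^2\sum_k\mathbb E\big(\|G_k^*H_k^*\|_F^2+p\|G_k^*H_k^*H_k\|_F^2\big)=\lambda^2KD\gamma^2\big(1+o(1)+O(s)\big).
$$

Choose $\lambda$ to make this equal to $s$. Then $\lambda^2\sim s/(KD\gamma^2)$, and the total energy is $2ns$.

The end-to-end matrix $\lambda\sum_kG_kG_k^*H_k^*H_k$ has a diagonal mean. By (1), its diagonal entries satisfy $m_i\sim\lambda K\gamma^2$ uniformly in $i$. Thus

$$V_i=m_iX_i+\zeta_i,$$

where $\zeta_i$ is centered and uncorrelated with $X_i$. It consists of destination noise, forwarded noise, and the fluctuation of the end-to-end matrix applied to $X$. Independence across relays bounds these three contributions:

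$$
\mathbb E|\zeta_i|^2=1+O(\lambda^2KD)+O(\lambda^2pKD^2)=1+O(s).
$$

Bounding $h(X_i\mid V_i)$ by the entropy of a Gaussian with the linear estimation error, as in [12], we obtain

$$
I(X_i;V_i)\ge\log\Big(1+\frac{p\,m_i^2}{\mathbb E|\zeta_i|^2}\Big)\ge\log(1+x^2)-o(1). \tag{18}
$$

Random coding achieves these rates simultaneously, with each stream decoded from its own antenna.

The energy above was averaged over codebooks. By Markov's inequality, a fraction at least $\eta/(1+\eta)$ of the codebooks have energy at most $1+\eta$ times the mean. The average error probability tends to zero, so some of these codebooks have vanishing error probability. Padding with silence restores the energy constraint, and we let $\eta\to0$.

This proves the lower bound in (3) when $x\ge x_*$. When $x<x_*$, use the scheme for a fraction $x/x_*$ of the time, at SNR

$$sx_*/x=x_*D/(\gamma\sqrt K)\to0.$$

The resulting sum rate is at least $\frac D2(\theta-o(1))x$. This completes the proof of (3).

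For (4), apply (3) at fixed values of $x$ just below and just above $\varphi^{-1}(2\mathsf C\log2/D)$. The corresponding values of $s$ satisfy the hypotheses. Since $C_K$ is nondecreasing,

$$\gamma\sqrt K\,\frac{E_b}{N_0}(\mathsf C)\to\frac D{\mathsf C}\,\varphi^{-1}\Big(\frac{2\mathsf C\log2}{D}\Big),$$

which is (4). ∎

## 5. Proof of Theorem 3

Put $\gamma_g^2=N(N+D)$. Fix $x>0$ and let $s=Dx/(\gamma_g\sqrt K)$. As above, it suffices to show that the capacity tends to $\frac D2\varphi(x)$.

*Converse.* Fix $\eta>0$ and put $\Gamma^2=(1+\eta)\gamma_g^2K$. Call a first-hop slot good if

$$
\max_k\|H_k[t]\|_F^2\le K^{1/4}\quad\text{and}\quad\Big\|\sum_k(H_k[t]^*H_k[t])^2\Big\|\le\Gamma^2 .
$$

Define good second-hop slots in the same way, with $G_k[t]^*$ in place of $H_k[t]$.

By (17), Chebyshev's inequality and the Gaussian tail bound, a slot is bad with probability $p_b=O(1/K)$. Jensen's inequality gives

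$$\mathbb E\big[\mathbf 1_{\rm bad}\log(1+\Lambda_i)\big]\le p_b\log(1+KND/p_b)\to0.$$

So the last two terms of (15) are $n\cdot o(1)$ as $K\to\infty$.

Condition on all the fading and on $Y_{\mathcal B}$, and pass to real block matrices as before. These matrices are now deterministic, and $X$ takes finitely many values. By Cauchy–Schwarz,

$$
\begin{aligned}
\sum_k\|G_k^\top BH_k^\top\|_F^2
&=\sum_k\big\langle G_kG_k^\top B,\ BH_k^\top H_k\big\rangle\\
&\le\Big\|\sum_k(G_kG_k^\top)^2\Big\|^{1/2}\Big\|\sum_k(H_k^\top H_k)^2\Big\|^{1/2}\|B\|_F^2
\le\Gamma^2\|B\|_F^2 .
\end{aligned}
$$

Theorem 4 therefore applies with $\varepsilon=K^{1/4}/\Gamma\to0$. Averaging and using Fano's inequality, the capacity is at most $\frac D2\varphi(\sqrt{1+\eta}\,x)+o(1)$. Let $\eta\to0$.

*Achievability.* Suppose first that $G_k=H_k^*$ for every $k$, and use (16). By (17), the mean end-to-end matrix is $\lambda K\gamma_g^2I$ and the relay power is $\lambda^2KD\gamma_g^2(1+O(s))$. Independence across relays again gives $\mathbb E|\zeta_i|^2=1+O(s)$. So (18) holds with $\gamma_g$ in place of $\gamma$.

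We approximate this situation by pairing channel states, an idea used for interference neutralization in [13]. Fix $K$, and partition the space of tuples $(H_k)_k$ into finitely many cells of positive probability. The relays forward the $j$th first-hop slot whose tuple lies in a given cell during the $j$th second-hop slot for which $(G_k^*)_k$ lies in that cell.

With an unlimited second hop, the paired states are i.i.d. If only the first $(1-\eta)n$ first-hop slots are used, all of them are matched within $n$ second-hop slots with probability tending to one. Dropping unmatched slots only saves energy.

As the partition is refined, the paired matrices satisfy $G_k-H_k^*\to0$ in probability. Their Gaussian marginals are fixed, so all joint moments converge. The relay power and the first bound in (18) depend continuously on finitely many such moments. Let $\eta\to0$, and transmit in bursts as in Section 4.2 when $x<x_*$. This achieves $\frac D2\varphi(x)-o(1)$. ∎

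## 6. Scope

For fixed $D$, Theorem 1 covers spectral efficiencies from $e^{-o(\sqrt K)}$ up to $\frac D2\log_2K-\omega(1)$, and in particular every fixed spectral efficiency. It does not determine the additive constant in the capacity when the network SNR stays bounded away from zero. The error exponent $1/12$ has not been optimized, and the bounds are not intended to be numerically tight for small $K$.
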